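\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ab}{{\rm ab}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\nexteq}{\setcounter{equation}{\value{Thm}}\addtocounter{Thm}{1}}
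\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\qed}
\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\qed}

\begin{document}

\title{Class Number Bounds for Random Schur $\sigma$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$, Pink and Rubio have constructed a probability space of weak Schur $\sigma$-groups as a model for the $p$-tower groups of imaginary quadratic fields. They proved that for almost every group $G$ in this space, all open subgroups $H$ have finite abelianization.

We bound these abelianizations in terms of the index $m=[G:H]$, for all $H$ at once. Almost surely the exponent of $H_\ab$ is $O(m^2)$. For normal $H$ it is $O(m)$, and the order of $H_\ab$ is at most exponential in $m$, as Minkowski's bound requires for actual $p$-tower groups. We also show that, for a fixed number $\ge3$ of generators, the $s$-th moments of these orders are finite for all indices precisely when $s\le\frac{p-1}{2p}$. Finally, we construct Schur $\sigma$-groups in which the abelianizations of all open subgroups are finite but grow faster than any prescribed function.
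\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $K$ an imaginary quadratic field. Its \emph{$p$-tower group} $G_K$ is the Galois group of the maximal unramified pro-$p$-extension of $K$, with the involution $\sigma$ that comes from complex conjugation. Boston-Bush-Hajir \cite{BBH} proposed to model $G_K$ by a pro-$p$-group with $n$ generators and $n$ random relations, all of them inverted by $\sigma$. Pink-Rubio \cite{PR} turned this into a probability measure $\mu_\infty$ on the space $\Sch$ of isomorphism classes of such groups, which they call \emph{weak Schur $\sigma$-groups}.

The abelianization of an open subgroup $H<G_K$ is the $p$-class group of a number field, so it is finite. A weak Schur $\sigma$-group with this finiteness property is called \emph{strong}, and by \cite[Thm.\,11.4]{PR} the strong groups have measure $1$. But Minkowski's theorem gives more than finiteness: it shows that
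\nexteq
\begin{equation}\label{Mink}
|H_\ab|\ \le\ C^{[G_K:H]}
\end{equation}
with a constant $C$ that depends only on $K$. The proof in \cite{PR} removes one null set for each step of the Zassenhaus filtration and yields no estimate in terms of the index. Nor does such an estimate follow from being strong, because by Theorem \ref{Fast} the abelianizations in a strong Schur $\sigma$-group can grow arbitrarily fast. Our aim is to find out which bounds hold with probability $1$.

\medskip
The first result concerns exponents. By Theorem \ref{ExpThm} and Corollary \ref{ExpCor}, for almost every $[G]\in\Sch$ there is an integer $c>0$ such that
$$c\cdot[G:H]^2\quad\hbox{annihilates $H_\ab$ for every open subgroup $H<G$.}$$
For normal $H$ one can replace $[G:H]^2$ by $[G:H]$. This contains the measure statement of \cite[Thm.\,11.4]{PR}, which is not used in the proof.

The second result concerns orders. Let $d_G$ denote the minimal number of generators of $G$. By Theorem \ref{OrdThm}, for almost every $[G]$ the open normal subgroups $H$ satisfy
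$$\log_p|H_\ab|\ \le\ \Bigl(\frac{208\,d_G}{p-1}+o(1)\Bigr)\cdot[G:H]$$
as the index tends to infinity. Thus the model reproduces \eqref{Mink} for all Galois extensions of $K$ in the tower. For subgroups that are not normal we fall short of \eqref{Mink} by a logarithm: we only obtain $\log_p|H_\ab|=O(m\log m)$ for $m=[G:H]$.

The third result measures how rarely the abelianizations are large. By Theorem \ref{MomThm}, on the set of groups with a fixed $d_G\ge3$ the function
$$G\ \longmapsto\ \max\bigl\{|H_\ab|^s\bigm|[G:H]\le m\bigr\}$$
is integrable for every $m$ if and only if $s\le\frac{p-1}{2p}$. For $G_\ab$ alone the corresponding range is $s<1$.

\medskip
Liu-Wood-Zureick-Brown \cite[\S1.5]{LWZB} asked in general which known properties of unramified Galois groups hold almost surely in such models. Since \cite{PR} appeared, Pagano-Shusterman \cite{PS} have proved almost sure finite generation for a large class of profinite models. Shusterman-Zimmerman \cite[Thm.\,1.3]{SZ} have proved that in the Sawin-Wood models, under a hypothesis on the conjugacy classes at infinity, all open subgroups almost surely have finite abelianization. That theorem again gives no bound. Pink \cite{Pink} and Ahlqvist-Pink \cite{AP} have studied the finiteness of $G$ itself for two generators and Zassenhaus type $(3,3)$. Exponents of class groups in actual towers were studied by Hajir-Maire \cite{HM}.

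\medskip
Both almost sure bounds are proved by perturbing the matrix of Fox derivatives of the relations. That matrix is subject to a linear constraint, which can be circumvented with a central element of order $p$. For the exponent we then treat each irreducible representation separately. The chance that it causes large torsion decays exponentially in its dimension, fast enough to outweigh the number of representations. For the order this is too wasteful, and we use instead a large commuting family of perturbations together with a $p$-adic estimate for minors.

\medskip
Section \ref{Jac} introduces the matrix of Fox derivatives, and Section \ref{Lat} provides the integral representation theory. Exponents are treated in Section \ref{Exp} and moments in Section \ref{Mom}. The estimate for minors is proved in Section \ref{Min} and applied to orders in Section \ref{Ord}. Section \ref{FastSec} contains the examples of fast growth. In Section \ref{Tow} we return to number fields and say what remains open.

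\section{The Jacobian matrix}\label{Jac}

We use the terminology of \cite{PR}. Subgroups are closed and homomorphisms continuous. In a pro-$p$-group $G$ with an action of $\{1,\sigma\}$, the elements fixed by $\sigma$ are \emph{even} and form the subgroup $G^+$, and those inverted by $\sigma$ are \emph{odd} and form the subset $G^-$. Both carry a Haar probability measure. These measures are compatible with surjective equivariant homomorphisms and, up to scaling, with restriction to $\sigma$-invariant open normal subgroups \cite[Props.\,4.5, 4.6]{PR}. We call an element \emph{pure} if it is even or odd. We write $\log$ for the logarithm to the base $p$, and $v$ for the valuation with $v(p)=1$.

\medskip
Fix $n\ge1$. Let $F$ be the free pro-$p$-group on odd generators $x_1,\ldots,x_n$ and put $\tilde F:=F\rtimes\{1,\sigma\}$. For $r\in(F^-)^n$ let $N_r\triangleleft F$ be the normal closure of the entries of $r$, and put $G_r:=F/N_r$ and $\tilde G_r:=\tilde F/N_r$. Probabilities for $r$ refer to the Haar measure on $(F^-)^n$.

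The space $\Sch$ is the disjoint union of the sets $\Sch_n$ of classes $[G]$ with $d_G=n$, where $\Sch_0$ contains only the trivial group. By \cite[Thm.\,9.7]{PR}, the restriction of $\mu_\infty$ to $\Sch_n$ is a positive multiple of the image under $r\mapsto[G_r]$ of the Haar measure on the open subset $(\Fr(F)^-)^n$, where $\Fr(F)$ is the Frattini subgroup. So a property holds $\mu_\infty$-almost everywhere if, for each $n$, it holds for almost all $G_r$. All our properties are Borel, because for fixed $m$ and $k$ the groups $H_\ab/p^kH_\ab$ with $[G:H]=m$ depend only on a fixed step of the Zassenhaus filtration.

\medskip
Let $N\triangleleft F$ be open and $\sigma$-invariant, and put
$$P:=F/N,\qquad\Delta:=\tilde F/N,\qquad\Lambda:=\BZ_p[P]=\Lambda^+\oplus\Lambda^-,$$
where the signs denote the eigenspaces of $\sigma$. Let $\xi$ be the column vector with entries $x_i^{1/2}-x_i^{-1/2}\in\Lambda^-$. Let $\nabla$ be the $1$-cocycle from $F$ to the module of row vectors $\Lambda^n$ that sends $x_i$ to $x_i^{1/2}$ times the $i$-th unit vector. Up to these square roots it is the vector of Fox derivatives. One checks on generators that
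$$\nabla(g)\,\xi=g-1\qquad\hbox{and}\qquad\nabla({}^\sigma g)=-{}^\sigma\nabla(g).$$
The standard exact sequence for the relation module (see \cite[\S V.6]{NSW}) reads
\nexteq
\begin{equation}\label{RelSeq}
0\longrightarrow N_\ab\stackrel{\nabla}{\longrightarrow}\Lambda^n\stackrel{\cdot\,\xi}{\longrightarrow}\Lambda\longrightarrow\BZ_p\longrightarrow0.
\end{equation}
For $r\in(N^-)^n$ let $J_r$ be the matrix with rows $\nabla(r_1),\ldots,\nabla(r_n)$.

\begin{Prop}\label{JacProp}
\begin{enumerate}
\item[(a)] Conditionally on $r\in(N^-)^n$, the matrix $J_r$ is Haar distributed in
$$\CJ\ :=\ \bigl\{J\in\Mat_n(\Lambda^+)\bigm|J\xi=0\bigr\}.$$
\item[(b)] For any discrete $p$-primary $P$-module, respectively $\Delta$-module, $M$ we have
$$H^1(G_r,M)\cong\ker(J_r|M^n)/\xi M,\qquad H^1(\tilde G_r,M)\cong\ker\bigl(J_r|(M^-)^n\bigr)/\xi M^+.$$
\end{enumerate}
\end{Prop}

\begin{Proof}
By \eqref{RelSeq} the map $\nabla$ identifies $N_\ab^-$ with the rows in $(\Lambda^+)^n$ that annihilate $\xi$. This proves (a). The cocycles $F\to M$ are the maps $g\mapsto\nabla(g)u$ for columns $u\in M^n$, and the coboundaries are those with $u\in\xi M$. Such a cocycle factors through $G_r$ if and only if $J_ru=0$. The involution acts on cocycles by $u\mapsto-\sigma u$, and taking invariants gives the second formula.
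\end{Proof}

The following supply of elements of $\CJ$ reflects the familiar fact that the center of a group acts trivially on its cohomology.

\begin{Lem}\label{Central}
Let $z\in P$ be a pure central element of order $p$ and put $f:=z+z^{-1}-2$. There is a row $h\in(\Lambda^-)^n$ with $h\xi=f$, and for every $X\in\Mat_n(\Lambda^+)$ we have $fX-X\xi h\in\CJ$.
\end{Lem}

\begin{Proof}
By \eqref{RelSeq} some row satisfies $h\xi=f$. As $f$ is even and $\xi$ is odd, so does its odd part. As $f$ is central, we have $(fX-X\xi h)\xi=fX\xi-X\xi f=0$.
\end{Proof}

By a \emph{lattice} we mean a free $\BZ_p$-module $L$ of finite rank with an action of a finite group. We abbreviate $L_\infty:=L\otimes\BQ_p/\BZ_p$.

\section{Lattices}\label{Lat}

In the first part of this section $\Delta$ is any finite group with a normal Sylow $p$-subgroup $P$ of index $\le2$. All its chief factors have prime order by \cite[Prop.\,3.3]{PR}. The first two statements adapt the classical analysis of representations of $p$-groups due to Roquette \cite{Roq}, keeping track of denominators.

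\begin{Lem}\label{AbNorm}
Let $E<P$ be maximal among the abelian subgroups that are normal in $\Delta$.
\begin{enumerate}
\item[(a)] The group $E$ is its own centralizer in $P$, and $\log|P|\le(\log|E|)^2$.
\item[(b)] If $P$ is not cyclic, then $\Delta$ has a normal subgroup isomorphic to $(\BZ/p\BZ)^2$.
\end{enumerate}
\end{Lem}

\begin{Proof}
If the centralizer were larger, we could enlarge $E$ by a chief factor. So $P/E$ embeds in $\Aut(E)$. It acts trivially on the factors of a composition series of $E$, so for $|E|=p^e$ it has order $\le p^{e(e-1)/2}$. This proves (a).

If $E$ is not cyclic, a chief series through its $p$-torsion subgroup yields (b). Otherwise $P/E$ is cyclic and non-trivial. The inverse image of its subgroup of order $p$ is normal in $\Delta$, is non-abelian, and has a cyclic subgroup of index $p$. As $p$ is odd, its elements of order $\le p$ form a subgroup isomorphic to $(\BZ/p\BZ)^2$ (see \cite[\S5.4]{Gor}).
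\end{Proof}

\begin{Prop}\label{Good}
Every irreducible $\BQ_p[\Delta]$-module $W$ is spanned by a lattice of the form $L=\Ind_U^\Delta L_0$ with the following properties.
\begin{enumerate}
\item[(a)] We have $L_0=\BZ_p[\zeta]$ for a root of unity $\zeta$ of $p$-power order. The group $U\cap P$ acts through $\langle\zeta\rangle$, and $U$ acts through the group generated by $\zeta$, $-1$ and the ring automorphism $\iota\colon\zeta\mapsto\zeta^{-1}$.
\item[(b)] The ring $\CO:=\End_\Delta(L)$ is $\BZ_p[\zeta]$ or $\BZ_p[\zeta+\zeta^{-1}]$, and the image of $\BZ_p[\Delta]$ in $\End(L)$ contains $p^2[\Delta:U]\cdot\End_\CO(L)$.
\end{enumerate}
\end{Prop}

\begin{Proof}
We may assume that $W$ is faithful. Suppose that $P$ is not cyclic and take $V\cong(\BZ/p\BZ)^2$ normal in $\Delta$. Then $W^V=0$, so $W$ is the direct sum of the spaces $W^{V'}$ for the subgroups $V'<V$ of order $p$. The non-zero summands are permuted transitively. Their number divides $|\Delta|$, is at most $p+1$, and exceeds $1$ by faithfulness. Hence it is $2$ or $p$. Thus $W$ is induced from an irreducible representation $W^{V'}$ of a subgroup of index $2$ or $p$, and the projection onto $W^{V'}$ is given by $\frac1p\sum_{g\in V'}g$.

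Repeat this step until $W$ is induced from a representation $W_0$ of a subgroup $U$ on which $U\cap P$ acts through a cyclic group. The index $2$ occurs at most once. Hence the projection $\epsilon\colon W\to W_0$ has the property that $p[\Delta:U]\epsilon$ comes from $\BZ_p[\Delta]$.

The image of $U$ in $\Aut(W_0)$ is cyclic or dihedral. So $W_0=\BQ_p(\zeta)$, with an involution, if there is one, acting as $-1$, respectively as $\iota$. This gives (a). Put $\CO:=\End_U(L_0)$. In the cyclic case $\BZ_p[U]$ maps onto $\CO=\BZ_p[\zeta]=\End_\CO(L_0)$. In the dihedral case $\CO=\BZ_p[\zeta+\zeta^{-1}]$ and $L_0=\CO\oplus\CO\theta$ with $\theta:=\zeta-\zeta^{-1}$. The summands are the eigenspaces of $\iota$, and $\theta^2$ divides $p$. So in both cases the image of $\BZ_p[U]$ contains $p\End_\CO(L_0)$. Multiplying by $p[\Delta:U]\epsilon$ and on both sides by elements of $\Delta$, we obtain $p^2[\Delta:U]\End_\CO(L)$. This also implies that $\CO=\End_\Delta(L)$.
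\end{Proof}

With $L$ as above we put $i_W:=[\Delta:U]$ and $\deg W:=\rank_\CO L\in\{i_W,2i_W\}$. Let $e_W\in\BQ_p[\Delta]$ be the central idempotent belonging to $W$.

\begin{Prop}\label{Split}
Let $H<P$ have index $m$, put $M:=\BZ_p[\Delta/H]$, and assume that $e_WM\ne0$. Then $m/i_W\in\BZ_p$, and $me_W$ acts on $M$ as a sum of composites of $\Delta$-homomorphisms $M\to L\to M$. If $H$ is normal in $P$, the same holds for $(m/i_W)e_W$.
\end{Prop}

\begin{Proof}
Since $i_W$ is a power of $p$ or twice such a power, the first claim follows from $i_W\le\dim W\le2m$. Let $e_H:=|H|^{-1}\sum_{g\in H}g$. Choose a $\BZ_p$-basis $(u_j)$ of $L^H$ and write $e_Hw=\sum_ju_j^*(w)u_j$ for $w\in W$. Consider the equivariant maps
$$\alpha_j\colon M\to L,\ \ gH\mapsto gu_j,\qquad\beta_j\colon L\to M\otimes\BQ_p,\ \ w\mapsto\sum_{gH}u_j^*(g^{-1}w)\,gH.$$
The map $\sum_j\beta_j\alpha_j$ sends the trivial coset to $|H|^{-1}\sum_{g\in\Delta}\tr(g^{-1}|W)\,gH$. By the usual formula for central idempotents it is therefore equal to $\frac{[\Delta:H]}{\deg W}e_W$, which is a unit times $(m/i_W)e_W$. So it suffices to show that $i_We_H$ preserves $L$, and that $e_H$ does so if $H\triangleleft P$.

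Let $B$ be one of the $i_W$ summands $gL_0$ of $L$, and $H'$ its stabilizer in $H$. If $H'$ acts non-trivially on $B$, then $e_HB=0$ by Proposition \ref{Good} (a). Otherwise $[H:H']e_HB\subset L$, and $[H:H']$ is a power of $p$ that is at most $i_W$ and so divides it.

Suppose in the latter case that $H\triangleleft P$, and let $W'$ be the span of the $P$-translates of $B$. Then $(W')^H$ is a non-zero $P$-submodule of dimension $\dim W'/[H:H']$. Any non-zero $P$-submodule of $W$ has dimension $\ge\frac12\dim W$. Hence $H'=H$.
\end{Proof}

Now let $\CW$ be the set of isomorphism classes of non-trivial irreducible representations of $\tilde F$ over $\BQ_p$ with finite image. For $W\in\CW$ let $N_W$ be the kernel of the action of $F$, and fix a lattice $L_W$ as in Proposition \ref{Good}. The only member with $N_W=F$ is the sign character.

\begin{Lem}\label{Even}
If $W\in\CW$ is not the sign character, then $\dim W^+\ge\frac{p-1}{2p}\dim W$.
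\end{Lem}

\begin{Proof}
We must bound the trace of $\sigma$. If $F/N_W$ is cyclic, the image of $\tilde F$ is dihedral and the trace is $0$. Otherwise consider the first step in the proof of Proposition \ref{Good}. If it yields two summands, then $\sigma$ interchanges them and the trace is $0$. If it yields $p$ summands, these are permuted simply transitively by a quotient of $F$ of order $p$. As $\sigma$ inverts that quotient, it fixes exactly one summand. Thus $|\tr(\sigma|W)|\le\frac1p\dim W$.
\end{Proof}

\begin{Lem}\label{Count}
At most $p^{7ns}$ members of $\CW$ have dimension $s$.
\end{Lem}

\begin{Proof}
There are at most $s+1\le p^s$ choices for the order of $\zeta$. Each determines $\varphi:=\rank L_0$ and $i:=i_W=s/\varphi$. A subgroup of index $p^j$ in $F$ needs at most $np^j$ generators, so $F$ has at most $\prod_{j<d}p^{np^j}\le p^{np^d}$ subgroups of index $p^d$. Hence $\tilde F$ has at most $ip^{ni}\le p^{2ns}$ subgroups $U$ of index $i$, each generated by at most $2ni$ elements. The group $\langle\zeta,-1,\iota\rangle$ has order $\le p^{2\varphi}$, so there are at most $p^{4ns}$ possible actions of $U$ on $L_0$.
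\end{Proof}

\section{Exponents}\label{Exp}

Fix $W\in\CW$ with its lattice $L=L_W$ and ring $\CO$, and use the notation of Section \ref{Jac} for $N=N_W$. Put $Y_W:=(L^-)^n$ and let $V_W$ be the maximal torsion-free quotient of $Y_W/\xi L^+$. Both are free $\CO$-modules. A vector in $L^+$ that is killed by $\xi$ is fixed by $\tilde F$ and therefore zero. Thus
$$\rank_{\BZ_p}Y_W=n\dim W^-,\qquad\rank_{\BZ_p}V_W=n\dim W^--\dim W^+.$$
Every $J\in\CJ$ induces an $\CO$-linear map $V_W\to Y_W$, and Proposition \ref{JacProp} (b) shows that
\nexteq
\begin{equation}\label{HW}
H^1(\tilde G_r,L_\infty)\ \cong\ \ker\bigl(J_r\colon V_{W,\infty}\to Y_{W,\infty}\bigr).
\end{equation}

\begin{Lem}\label{Image}
The image of $\CJ$ in $\Hom_\CO(V_W,Y_W)$ contains $p^3i_W\Hom_\CO(V_W,Y_W)$.
\end{Lem}

\begin{Proof}
For the sign character we have $\CJ=\Mat_n(\BZ_p)$. Otherwise choose $z,f,h$ as in Lemma \ref{Central}. Then $W^z=0$, so $f$ acts as an element of $\CO$ of valuation $\frac2{p-1}\le1$. View $\phi\in\Hom_\CO(V_W,Y_W)$ as an endomorphism of $Y_W$ that kills $\xi L^+$. For $e:=\frac{1-\sigma}2$ we have $e\BZ_p[\Delta]e=\Lambda^+e$. By Proposition \ref{Good} (b) some $X\in\Mat_n(\Lambda^+)$ therefore acts on $Y_W$ as $p^3i_Wf^{-1}\phi$. Since $hY_W\subset L^+$, the matrix $fX-X\xi h\in\CJ$ acts as $p^3i_W\phi$.
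\end{Proof}

\begin{Prop}\label{OneRep}
Let $t\ge1$ be an integer. Conditionally on $r\in(N_W^-)^n$, the probability that $p^{t+2}i_W$ does not annihilate $H^1(\tilde G_r,L_\infty)$ is at most
$$p^{\,n\dim W+1-t(\dim W^++1)}.$$
\end{Prop}

\begin{Proof}
Abbreviate $\kappa:=p^3i_W$, $a:=\dim W^+$, $b:=\dim W^-$, and drop the index $W$. By Lemma \ref{Image} the map $J_r\colon V\to Y$ has the same distribution as $J_0+\kappa X$ for independent Haar random $J_0\in\CJ$ and $X\in\Hom_\CO(V,Y)$. Fix $J_0$.

If $\kappa p^{t-1}$ does not annihilate the kernel \eqref{HW}, there is a vector $u\in V\setminus pV$ with $(J_0+\kappa X)u\in\kappa p^tY$. Then $u$ lies in $V':=J_0^{-1}(\kappa Y)$ and satisfies
$$\kappa^{-1}J_0u+Xu\ \in\ p^tY.$$
This condition depends only on the $\BZ_p^\times$-orbit of $u$ in $V'/p^tV'$. As $u\notin pV'$, that orbit has at least $p^{t-1}$ elements. So at most $p^{t(nb-a)-(t-1)}$ orbits need to be considered. For fixed $u\notin pV$ the vector $Xu$ is Haar distributed in a submodule of $Y$ containing $pY$, so the condition holds with probability $\le p^{-(t-1)nb}$. The product of the two bounds is $p^{nb+1-t(a+1)}$.
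\end{Proof}

\begin{Thm}\label{ExpThm}
For every integer $t\ge27n$ the following holds with probability at least $1-p^{n+2-t}$. For every open subgroup $H<G_r$, of index $m$ say, the group $H_\ab$ is annihilated by $p^{t+2}m^2$, and by $p^{t+2}m$ if $H$ is normal in $G_r$.
\end{Thm}

\begin{Proof}
Sum the bound of Proposition \ref{OneRep} over all $W\in\CW$. The sign character contributes $p^{n+1-t}$. Every other $W$ has $\dim W^+\ge\frac13\dim W$ by Lemma \ref{Even}. By Lemma \ref{Count} these contribute at most
$$\sum_{s\ge1}p^{7ns}\cdot p^{ns+1-t-9ns}\ \le\ p^{1-t}.$$
So with the stated probability, $p^{t+2}i_W$ annihilates $H^1(\tilde G_r,L_{W,\infty})$ for every $W\in\CW$ that factors through $\tilde G_r$. For the trivial representation this cohomology group vanishes.

Now take $H$ and put $M:=\BZ_p[\tilde G_r/H]$. By Shapiro's lemma $H^1(\tilde G_r,M_\infty)$ is the Pontryagin dual of $H_\ab$. Multiplication by $m$ on $M$ is the sum of the maps $me_W$. By Proposition \ref{Split} each of these induces a map on cohomology that is killed by $p^{t+2}i_W$, hence by $p^{t+2}m$. If $H$ is normal, use instead the decomposition $p^{t+2}m=\sum_Wp^{t+2}i_W\cdot(m/i_W)e_W$.
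\end{Proof}

Since $H$ is generated by at most $nm$ elements, letting $t\to\infty$ gives:

\begin{Cor}\label{ExpCor}
For $\mu_\infty$-almost every $[G]\in\Sch$ there is an integer $c>0$ with the following property. If $H<G$ has finite index $m$, then $cm^2$ annihilates $H_\ab$ and $|H_\ab|\le(cm^2)^{d_Gm}$. If $H$ is also normal, then $cm$ annihilates $H_\ab$.
\end{Cor}

\section{Moments}\label{Mom}

For $W\in\CW$ put $\deg^+W:=\rank_\CO L_W^+$.

\begin{Prop}\label{MomProp}
Let $N\triangleleft F$ be open and $\sigma$-invariant, and let $s>0$. The function $r\mapsto|(N/N_r)_\ab|^s$ is integrable over $(N^-)^n$ if and only if
$$s\cdot\deg W\ <\ \deg^+W+1$$
for all $W\in\CW$ with $N\subset N_W$ and $V_W\ne0$.
\end{Prop}

\begin{Proof}
The group $(N/N_r)_\ab$ is dual to $H^1(\tilde G_r,\BZ_p[\Delta]_\infty)$. By Proposition \ref{JacProp} (b) such groups are computed by a complex $M^+\to(M^-)^n\to(M^-)^n$ that is exact in $M$. Replacing a lattice by a sublattice of finite index therefore changes the order by a factor bounded independently of $r$. Thus, up to factors bounded above and below, $|(N/N_r)_\ab|$ is the product over all $W$ with $N\subset N_W$ of the orders of the kernels \eqref{HW}, raised to the powers $\deg W$.

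The map $\CJ\to\prod_W\Hom_\CO(V_W,Y_W)$ has open image. Indeed, each component has open image by Lemma \ref{Image}, because $N_\ab\to(N_W)_\ab$ has finite cokernel. Moreover $\CJ$ is a left $\Lambda^+$-module, and for each $W$ some element of $\Lambda^+$ acts on the odd parts of all $\Delta$-modules as $|\Delta|e_W$. Scaling a map by $p$ multiplies the order of its kernel by a constant. So for the question of integrability we may replace the components of $J_r$ by independent Haar random elements of $\Hom_\CO(V_W,Y_W)$.

Consider a Haar random map $\CO^d\to\CO^{d+a}$ with $d\ge1$, where $a=\deg^+W$. The ring $\CO$ has residue field $\BF_p$. The kernel in question has order $p^{t_1+\ldots+t_d}$, where $t_i$ is the normalized valuation of the $i$-th column modulo the saturated span of the earlier columns. The $t_i$ are independent, and $t_i\ge t$ has probability $p^{-t(d+a+1-i)}$. So the $s'$-th moment of the order is finite if and only if $s'<a+1$. Take $s'=s\deg W$.
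\end{Proof}

\begin{Thm}\label{MomThm}
Let $A_m(G)$ be the maximum of $|H_\ab|$ over all $H<G$ of index $\le m$.
\begin{enumerate}
\item[(a)] If $0<s\le\frac{p-1}{2p}$, then $\int_{\Sch_n}A_m^s\,d\mu_\infty<\infty$ for all $n$ and $m$.
\item[(b)] If $s>\frac{p-1}{2p}$ and $n\ge3$, then $\int_{\Sch_n}A_m^s\,d\mu_\infty=\infty$ for all large $m$.
\end{enumerate}
\end{Thm}

\begin{Proof}
There are finitely many $U<F$ of index $\le m$. For each let $N$ be the largest subgroup of $U$ that is normal in $\tilde F$. Then $N_r\subset U$ if and only if $r\in(N^-)^n$, and in that case $|(U/N_r)_\ab|\le[U:N]\cdot|(N/N_r)_\ab|$. Thus (a) follows from Proposition \ref{MomProp} and Lemma \ref{Even}; for the sign character the condition is $s<1$.

For (b) take $F'<F$ of index $p$. By \cite[Props.\,5.1, 5.6, 5.8]{PR} it is free on pure generators, of which $\frac12(p-1)(n-1)\ge2$ are even. So for any $k\ge1$ it has the wreath product $(\BZ/p\BZ)\wr(\BZ/p^k\BZ)$ as a quotient with trivial action of $\sigma$. This has an irreducible representation $W'$ with $\deg W'=p^k$. Let $\sigma$ act on $W'$ by $-1$, and let $W$ be the representation induced from $F'\rtimes\{1,\sigma\}$ to $\tilde F$.

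We claim that the $p$ conjugates of $W'$ under $F$ are pairwise non-isomorphic. Otherwise they are all isomorphic, and the kernel $N'$ of $F'$ on $W'$ is normal in $\tilde F$. As $\sigma$ acts trivially on $F'/N'$, the elements $x_i$ and ${}^\sigma x_i=x_i^{-1}$ act on it in the same way. Hence $F$ acts trivially, and $F'/N'$ is abelian. This contradicts $\deg W'>1$.

Thus $W$ is irreducible with $\deg W=p^{k+1}$. As $\sigma$ fixes only one coset of $F'$, we have $\deg^+W=\frac{p-1}{2p}\deg W$ and in particular $V_W\ne0$. For large $k$ the condition of Proposition \ref{MomProp} therefore fails for $N:=N_W\cap\Fr(F)$. Since $[G_r]\in\Sch_n$ for all $r\in(N^-)^n$, this proves (b).
\end{Proof}

\section{Minors of perturbed matrices}\label{Min}

In this section $\CO$ is the ring of integers of a finite extension of $\BQ_p$, which we enlarge when necessary. For $A\in\Mat_D(\CO)$ and $0\le j<D$ let $\delta_j(A)$ be the least valuation of a minor of size $D-j$. It is the sum of the valuations of the elementary divisors of $A$ with the $j$ largest terms left out.

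\begin{Lem}\label{Change}
If an endomorphism $A$ preserves two free $\CO$-modules $L\subset L'\subset p^{-e}L$ of rank $D$, then $\delta_j(A|L)\le\delta_j(A|L')+je$.
\end{Lem}

\begin{Proof}
Let $g$ be the matrix of the inclusion. Up to sign, its minors of size $D-j$ are $\det g$ times the minors of size $j$ of $g^{-1}$. So they have valuation $\ge v(\det g)-je$. Likewise the minors of size $D-j$ of $g^{-1}$ have valuation $\ge-v(\det g)$. Now take exterior powers in $(A|L')=g(A|L)g^{-1}$.
\end{Proof}

We will add to $A$ a random diagonal matrix whose entries are linear forms $\alpha_1,\ldots,\alpha_D$ over $\CO$ in $k\ge1$ variables, where $k$ is far smaller than $D$. (For real matrices with independent diagonal entries compare Friedland-Giladi \cite{FG}.) Fix a rational number $w\ge0$. If $\alpha_x$ has a coefficient of valuation $\le w$, divide $\alpha_x$ by a coefficient $c_x$ of least valuation and let $\bar\alpha_x$ be the reduction of the result. Otherwise put $\bar\alpha_x:=0$.

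\begin{Prop}\label{Ball}
Assume that any $j+1$ of the forms $\bar\alpha_1,\ldots,\bar\alpha_D$ span a space of dimension $\ge k/2$. Put $T:=16D\bigl(w+\frac1{p-1}\bigr)$. Then for every $A\in\Mat_D(\CO)$ the set
$$S\ :=\ \bigl\{\lambda\in\BZ_p^k\bigm|\delta_j\bigl(A+\diag(\alpha_x(\lambda))\bigr)>T\bigr\}$$
has measure at most $k(T+1)\ln p\,/\,(2^k-1)$.
\end{Prop}

The proof is an instance of the polynomial method. It bounds the size of a set by means of a Hilbert function, as is done over finite fields by Nie-Wang \cite{NW}.

\medskip
\begin{Proof}
The set $S$ is a union of cosets modulo $p^{\lfloor T\rfloor+1}$, of which there are at most $p^{k(T+1)}$ in $\BZ_p^k$. Let $\eta>0$ be its measure. A given coset is missed by $s$ random translates of $S$ with probability $\le e^{-\eta s}$. So $\BZ_p^k$ is covered by $s\le1+k(T+1)\ln p/\eta$ translates. It suffices to show that $s\ge2^k$.

Choose $\varpi\in\CO$ of valuation $w$ and introduce the variables $y:=\varpi\lambda$. Multiply each row $x$ with $\bar\alpha_x\ne0$ by $\varpi/c_x$. This does not decrease $\delta_j$. The diagonal perturbation now consists of integral linear forms in $y$ with reductions $\bar\alpha_x$. Put $d:=D-j$ and $\kappa:=\lceil k/2\rceil$. The principal minors of size $d$ lie in $\CO[y]$ and have degree $\le d$. Their parts of degree $d$ reduce to the products of $d$ of the forms $\bar\alpha_x$. These products all vanish exactly where at least $j+1$ of the forms vanish, which is a set of codimension $\ge\kappa$. Hence there are $\CO$-linear combinations $g_1,\ldots,g_\kappa$ of the minors whose parts of degree $d$ reduce to a regular sequence. Let $\mathfrak a\subset\bar\BF_p[y]$ be the ideal that this sequence generates.

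Let $\nu\ge1$ and $e:=16\nu d$, and let $\mathcal P$ be the module of polynomials of degree $\le e$ over $\CO$. Among the products of $\nu$ of the $g_i$ with a monomial, choose a family whose reduced leading forms are a basis of $\mathfrak a^\nu$ in degrees $\le e$. It spans a direct summand $\mathcal Q\subset\mathcal P$, all of whose elements have valuation $>\nu T$ on $\varpi S$. The ring $\bar\BF_p[y]/\mathfrak a$ has Hilbert series $(1+t+\ldots+t^{d-1})^\kappa/(1-t)^{k-\kappa}$, and $\bigoplus_{i<\nu}\mathfrak a^i/\mathfrak a^{i+1}$ is generated over it by $\binom{\nu+\kappa-1}\kappa$ homogeneous elements. Therefore
$$\frac{\rank(\mathcal P/\mathcal Q)}{\rank\mathcal P}\ \le\ \binom{\nu+\kappa-1}\kappa\,d^\kappa\binom{e+k-\kappa}{k-\kappa}\binom{e+k}k^{-1}.$$
For $\nu\to\infty$ the right hand side tends to $\binom k\kappa16^{-\kappa}\le2^{-k}$.

Suppose that $s<2^k$. For large $\nu$ the $s$ corresponding translates of $\mathcal Q$ then intersect in a non-zero direct summand of $\mathcal P$. It contains a polynomial $g$ with a unit coefficient, and $g(\varpi\lambda)$ has valuation $>\nu T$ for all $\lambda\in\BZ_p^k$. Expand $g(\varpi\lambda)$ in products of binomial coefficients $\binom{\lambda_i}{b_i}$. The coefficients of this expansion are integral linear combinations of values, and $v(b!)\le\frac b{p-1}$. So all ordinary coefficients of $g(\varpi\lambda)$ have valuation $>\nu T-\frac e{p-1}\ge ew$. But the unit coefficient of $g$ yields one of valuation $\le ew$, a contradiction.
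\end{Proof}

To verify the hypothesis of Proposition \ref{Ball} we will use:

\begin{Lem}\label{Tensor}
Let $Y\subset(\BF_p^\tau)^t$ have density $\ge\eta>0$, where $\tau\ge\log(2^t/\eta)$. Then the tensors $y_1\otimes\ldots\otimes y_t$ for $(y_1,\ldots,y_t)\in Y$ span a space of dimension $\ge(\tau-\log(2^t/\eta))^t$.
\end{Lem}

\begin{Proof}
Use induction on $t$, starting at $t=0$. The vectors $y_1$ over which $Y$ has a fiber of density $\ge\eta/2$ have density $\ge\eta/2$. So at least $\tau-\log(2/\eta)$ of them are linearly independent. Apply the induction hypothesis to their fibers.
\end{Proof}

\section{Orders}\label{Ord}

This section is devoted to the following result. We have not tried to optimize the constant.

\begin{Thm}\label{OrdThm}
For $\mu_\infty$-almost every $[G]\in\Sch$, all normal subgroups $H\triangleleft G$ of finite index $m>1$ satisfy
$$\log|H_\ab|\ \le\ \frac{208\,d_G}{p-1}\cdot m+O\Bigl(\frac m{\log m}\Bigr),$$
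where the implied constant depends only on $G$.
\end{Thm}

Fix an open normal subgroup $N\triangleleft F$ of index $m=p^\ell$, not necessarily $\sigma$-invariant. We use the notation of Section \ref{Jac} for the subgroup $N\cap{}^\sigma N$, so that $p^\ell\le|P|\le p^{2\ell}$. Let $Q\triangleleft P$ be the image of $N$. Since $Q\cap{}^\sigma Q=1$, it contains no pure element except $1$. Choose $E<P$ as in Lemma \ref{AbNorm} and put $\tau:=\lfloor\ell^{1/4}/100\rfloor$. We assume that $\ell$ is sufficiently large in terms of $p$ and $n$, and that
\nexteq
\begin{equation}\label{SmallAb}
|P_\ab|\ \le\ \ell.
\end{equation}

\begin{Lem}\label{Cases}
At least one of the following holds.
\begin{enumerate}
\item[(a)] One of $E^+$ and $E^-$ has a subgroup $E'\cong(\BZ/p\BZ)^{10\tau}$.
\item[(b)] The group $E$ has a subgroup $E'=\langle g\rangle\times\langle g'\rangle$, with $g$ and $g'$ pure of order $p^{100\tau}$, such that $|E'\cap Q|\le p^{2\tau}$.
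\item[(c)] The center of $P$ contains a pure element $g$ of order $p^\tau$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Write $E$ as a product of cyclic groups with pure generators, of orders $p^{e_1}\ge p^{e_2}\ge\ldots$, allowing trivial factors. Then $\sum e_i\ge\sqrt\ell\ge10^4\tau^2$ by Lemma \ref{AbNorm} (a). If (a) fails, fewer than $20\tau$ factors are non-trivial, so $e_1\ge500\tau$.

If $e_2\le200\tau$, the $p^{200\tau}$-th powers in $E$ form a cyclic normal subgroup of $\Delta$ of order $\ge p^\tau$. Its automorphism group is abelian, so $x_i$ and $\sigma x_i\sigma=x_i^{-1}$ act on it in the same way. Thus it is central in $P$, and (c) holds. If $e_3\ge100\tau$, two of the first three factors have the same parity, and (b) holds with $E'\cap Q=1$.

In the remaining case let $E'$ be the $p^{100\tau}$-torsion in the group of $p^{100\tau}$-th powers in $E$. It has the shape required in (b) and is normal. The group $C:=E'\cap Q$ is normal in $P$, and it is cyclic because it meets $\langle g\rangle$ trivially. By \eqref{SmallAb} the group $P$ acts on $C$ through a group of order $\le\ell\le p^\tau$. If $|C|>p^{2\tau}$, it therefore fixes the subgroup of order $p^\tau$ pointwise. The even or the odd component of a generator of that subgroup then satisfies (c).
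\end{Proof}

Fix one of these cases and a pure central element $z\in P$ of order $p$, which in case (c) we take to be a power of $g$. Then $z\in E$ and $z\notin Q$. Let $f,h$ be as in Lemma \ref{Central}. Let $N'\triangleleft F$ be the inverse image of $Q\langle z\rangle$, which has index $m/p$, and put
$$L:=\ker\bigl(\BZ_p[F/N]\to\BZ_p[F/N']\bigr),\qquad D:=\rank L^n=\tfrac{p-1}p\,nm,\qquad j:=\lfloor D/\ell^2\rfloor.$$
The element $1+z+\ldots+z^{p-1}$ annihilates $L$, so all eigenvalues of $f$ on $L$ have valuation $\frac2{p-1}$.

\begin{Prop}\label{Perturb}
There is a $\BZ_p$-submodule $\CX\subset\Lambda^+$ such that for every $J_0\in\Mat_n(\Lambda)$, a Haar random $X\in\CX$ satisfies
$$\delta_j\bigl(J_0+fX\bigm|L^n\bigr)\ \le\ 208\,nm/p+2j\ell$$
with probability at least $1-p^{-2n\ell^2}$. Here $X$ is viewed as a scalar matrix.
\end{Prop}

\begin{Proof}
In case (c) take $\CX:=\BZ_p[g+g^{-1}]$. It acts on $L$ through the ring $R=\BZ_p[\zeta+\zeta^{-1}]$ with $\zeta$ of order $p^\tau$, which is totally ramified of degree $e:=\frac12(p-1)p^{\tau-1}$. The map $J_0$ is $R$-linear; let $\beta_1,\ldots,\beta_{D/e}$ be its eigenvalues. Then $\delta_j\le\delta_0=e\sum_iv(\beta_i+fX)$. If this exceeds $\frac{3D}{p-1}=3nm/p$, some term $v(\beta_i+fX)$ exceeds $\frac3{p-1}$. For given $i$ this determines the image of $X$ in $R$ up to an element of valuation $>\frac1{p-1}$. So the probability of failure is at most $Dp^{-e/(p-1)}$, which is small enough.

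\medskip
In the other cases let $\CO$ contain the values of all characters $\chi$ of $E$. Let $L'$ be the direct sum of the projections of $L\otimes\CO$ to the eigenspaces of $E$. It is stable under $P$, because $E$ is normal, and $|E|L'\subset L\otimes\CO\subset L'$. By Lemma \ref{Change} it suffices to bound $\delta_j$ on $(L')^n$ by $208\,nm/p$. Choose a basis of $(L')^n$ that consists of eigenvectors of $E$. Define the \emph{mass} of a set $\mathcal C$ of characters of $E'$ as the proportion of basis vectors on which $E'$ acts by a member of $\mathcal C$. Comparing $L$ with $\BZ_p[F/N]$, we see that
\nexteq
\begin{equation}\label{Mass}
\hbox{mass}(\mathcal C)\ \le\ 2\,|E'\cap Q|\cdot|\mathcal C|/|E'|.
\end{equation}

Put $\Omega:=(\BF_p^\tau)^{10}$ and $k:=\tau^{10}$, and let $\Psi\colon\Omega\to\BF_p^k$ be the tensor product map. We will construct elements $X_1,\ldots,X_k\in\BZ_p[E']\cap\Lambda^+$ and a map $\theta$ from the characters of $E'$ to $\Omega$, defined outside a set of mass $\le1/(2\ell^2)$, such that:
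\begin{enumerate}
\item[(i)] Every fiber of $\theta$ has mass $\le2/|\Omega|$.
\item[(ii)] The vector $(\chi(X_1),\ldots,\chi(X_k))$ is a scalar of valuation $\le\frac{10}{p-1}$ times an integral vector with reduction $\Psi(\theta(\chi))$.
\end{enumerate}
Granting this, let $\CX$ be the span of the $X_i$. Then $f\sum\lambda_iX_i$ is a diagonal matrix of linear forms, and we apply Proposition \ref{Ball} with $w=\frac{12}{p-1}$. Any $j+1$ basis vectors make up a proportion $>1/\ell^2$ of the basis. By (i) their image in $\Omega$ has density $\ge1/(4\ell^2)$. By (ii) and Lemma \ref{Tensor} their reduced forms span a space of dimension at least $(\tau-\log(2^{12}\ell^2))^{10}\ge k/2$. So the proposition applies, with $T=\frac{208D}{p-1}=208\,nm/p$. Since $k$ grows like $\ell^{5/2}$, the resulting probability is less than $p^{-2n\ell^2}$.

\medskip
In case (a) choose a basis $g_{s,i}$ of $E'$ with $1\le s\le10$ and $1\le i\le\tau$. Take the $k$ elements
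$$\prod_{s=1}^{10}\bigl(g_{s,i_s}-g_{s,i_s}^{-1}\bigr)\qquad\hbox{for $1\le i_1,\ldots,i_{10}\le\tau$.}$$
They are even, because the $g_{s,i}$ have the same parity and the number of factors is even. Fix $\zeta$ of order $p$, write $\chi(g_{s,i})=\zeta^{y_{s,i}}$, and put $\theta(\chi):=(y_{s,i})$. Then (i) follows from \eqref{Mass}, and (ii) holds with the scalar $(\zeta-\zeta^{-1})^{10}$.

\medskip
In case (b) put $q:=p^{20\tau}$. Let $\mathcal Y$ consist of the elements $g(g')^b$ and $g^ag'$ for all integers $a,b$ with $|a|,|b|<q/2$ and $p\mid a$. These generate the cyclic subgroups of order $q$ of $E'/(E')^q$, each exactly once. For $y\in\mathcal Y$ put
$$u_y:=y+y^{-1}-2,\qquad w_y:=\prod_{y'\ne y}u_{y'}.$$
As $g$ and $g'$ are pure, $\sigma$ permutes the $u_y$ according to an involution of $\mathcal Y$, and it permutes the $w_y$ in the same way.

By \eqref{Mass} the characters of order $<p^{50\tau}$ have mass $\le2p^{-98\tau}$, and we discard them. For $\chi$ of order $o\ge p^{50\tau}$ the character $\chi^{o/q}$ has order $q$, so it is trivial on exactly one element $y_\chi\in\mathcal Y$. For all other $y$ the root of unity $\chi(y)$ has order $>o/q$. Hence $v(\chi(u_y))$ is smaller than $v(\chi(u_{y_\chi}))$ and at most $\frac{2q}{(p-1)o}$. It follows that
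$$v(\chi(w_{y_\chi}))\ \le\ \frac{4q^2}{(p-1)o}\ \le\ \frac1{p-1}\qquad\hbox{and}\qquad v(\chi(w_y))>v(\chi(w_{y_\chi}))\ \hbox{ for $y\ne y_\chi$.}$$
By symmetry under $\Aut(E')$, all elements of $\mathcal Y$ occur as $y_\chi$ equally often. So by \eqref{Mass} the characters belonging to one $\sigma$-orbit in $\mathcal Y$ have mass $\le4p^{2\tau}/q\le1/|\Omega|$. Assign the orbits one after the other to a point of $\Omega$ that has so far received the least mass. This gives a $\sigma$-invariant map $\theta_0\colon\mathcal Y\to\Omega$ such that $\theta(\chi):=\theta_0(y_\chi)$ satisfies (i). Lift $\Psi$ to a map $\tilde\Psi\colon\Omega\to\BZ^k$ and put
$$(X_1,\ldots,X_k)\ :=\ \sum_{y\in\mathcal Y}w_y\cdot\tilde\Psi(\theta_0(y)).$$
These elements are even, and (ii) holds with the scalar $\chi(w_{y_\chi})$.
\end{Proof}

\begin{Prop}\label{Step}
Conditionally on $N_r\subset N$, the following holds with probability at least $1-p^{-2n\ell^2}$. If $p^e$ annihilates $H^1(G_r,L_\infty)$, then
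$$\log|H^1(G_r,L_\infty)|\ \le\ 208\,nm/p+j(2\ell+e).$$
\end{Prop}

\begin{Proof}
The condition means that the entries of $r$ lie in $N\cap{}^\sigma N$. By Proposition \ref{JacProp} (a) and Lemma \ref{Central}, the matrix $J_r$ has the same distribution as $J:=J_0+fX-X\xi h$ for independent Haar random $J_0\in\CJ$ and $X\in\CX$. So we must bound the group $B:=\ker(J|L_\infty^n)/\xi L_\infty$.

Since $h\xi=f$ is surjective on $L_\infty$, every class in $B$ has a representative $u$ with $hu=0$. For this we have $(J_0+fX)u=Ju=0$. Thus $B$ is a subquotient of the kernel of $J_0+fX$ on $L_\infty^n$. Let $e_1,\ldots,e_D\le\infty$ be the valuations of the elementary divisors of this map. If $p^eB=0$, it follows that
$$\log|B|\ \le\ \sum_i\min(e_i,e)\ \le\ \delta_j(J_0+fX|L^n)+je.$$
Now apply Proposition \ref{Perturb}.
\end{Proof}

\begin{Proofof}{Theorem \ref{OrdThm}}
The group $F$ has at most $p^{n\ell^2}$ normal subgroups of index $p^\ell$ (compare \cite[Ch.\,3]{LS}). Indeed, each is reached from $F$ by $\ell$ central steps of order $p$. Each step raises the number of normal generators by at most $n$, so there are at most $p^{ni}$ choices for the $i$-th step. By the Borel-Cantelli lemma, for almost every $r$ the conclusion of Proposition \ref{Step} thus holds for all but finitely many $N\supset N_r$ that satisfy \eqref{SmallAb}. We may also assume that $G_r$ satisfies the conclusion of Theorem \ref{ExpThm} for some $t$. Then $(G_r)_\ab$ is finite, so \eqref{SmallAb} holds for all $N\supset N_r$ of large index.

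Consider such an $N$. The inclusion $L\to\BZ_p[F/N]$ followed by $p-(1+z+\ldots+z^{p-1})$ is multiplication by $p$ on $L$. As $p^{t+2}m$ annihilates $(N/N_r)_\ab$, we can take $e=t+3+\ell$ in Proposition \ref{Step}. The long exact cohomology sequence and Shapiro's lemma now give
$$\log|(N/N_r)_\ab|\ \le\ \log|(N'/N_r)_\ab|+208\,np^{\ell-1}+O(p^\ell/\ell).$$
Apply the same to $N'$, and continue until the index is bounded. The main terms add up to at most $\frac{208n}{p-1}p^\ell$ and the error terms to $O(p^\ell/\ell)$. On $\Sch_n$ we have $n=d_G$, so the theorem follows.
\end{Proofof}

\section{Groups of fast growth}\label{FastSec}

The preceding bounds do not hold for all strong Schur $\sigma$-groups. The construction below uses high powers as relations, an idea due to Schlage-Puchta \cite{SP} and Osin \cite{Osin}.

\begin{Thm}\label{Fast}
For every $n\ge2$ and every function $\phi\colon\mathbb N\to\mathbb N$ there is a strong Schur $\sigma$-group $G$ with $d_G=n$, such that the exponent of $H_\ab$ exceeds $\phi([G:H])$ for infinitely many open normal subgroups $H$.
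\end{Thm}

\begin{Proof}
We construct $\sigma$-invariant open normal subgroups $\Fr(F)=N_0\supsetneq N_1\supsetneq\ldots$ and finite sets $\varnothing=R_0\subset R_1\subset\ldots$ with $R_i\subset N_i$. Each element of $R_i$ will be given in the form $w^q$, where $w$ is pure and has order $q$ modulo $N_i$, and the sum of the numbers $1/q$ will be $<1$.

Given $N_i$ and $R_i$, divide $(N_i)_\ab$ by all conjugates of the elements of $R_i$, and let $V_i$ be the maximal torsion-free quotient of the result. The module $(N_i)_\ab$ has rank $1+(n-1)[F:N_i]$, and $w^q$ has at most $[F:N_i]/q$ conjugates in it. Hence $V_i\ne0$. Lift a basis of $V_i$ consisting of eigenvectors of $\sigma$ to pure elements $w\in N_i$. Take a sufficiently large power $q>\phi([F:N_i])$ of $p$, add the elements $w^q$ to $R_i$, and let $N_{i+1}$ be the inverse image of $qV_i$. All conditions are preserved.

Put $M:=\bigcap_iN_i$. As $R_{i+1}\subset M$, the group $(N_i/M)_\ab$ is finite. Every open subgroup of $F/M$ contains some $N_i/M$, so it too has finite abelianization.

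Now choose $r$ according to the Haar measure on $(M^-)^n$. Let $N\triangleleft F$ be open and $\sigma$-invariant. Since $N/(N\cap M)$ has finite abelianization, the image of $N\cap M$ in $N_\ab$ is open. By \cite[Lemma 11.6]{PR}, the tuples in $(N^-)^n$ with $(N/N_r)_\ab$ infinite form the inverse image of a null set in $(N_\ab^-)^n$. They therefore also have measure $0$ in $(M^-)^n$. As there are countably many $N$, some $r\in(M^-)^n$ yields a strong group $G_r$. It has $d_{G_r}=n$, and its subgroup $N_i/N_r$ maps onto $V_i/qV_i$.
\end{Proof}

\section{$p$-Tower groups}\label{Tow}

Let $K$ be an imaginary quadratic field of discriminant $d$. An open subgroup $H<G_K$ of index $m$ corresponds to a field $K'$ of degree $2m$ whose discriminant has absolute value $|d|^m$. Every ideal class of $K'$ contains an integral ideal of norm $\le|d|^{m/2}$, and the number of ideals of norm $\le x$ is at most $x^2\zeta_{K'}(2)\le x^2\zeta(2)^{2m}$. This proves \eqref{Mink} with $C=3|d|$. Hence for superexponential $\phi$ the groups of Theorem \ref{Fast} are not $p$-tower groups, although they are strong. Theorem \ref{OrdThm} shows that the model gives no weight to groups that are excluded in this way by their normal subgroups.

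\medskip
As explained in \cite[\S12]{PR}, the heuristic should only be applied to open and closed subsets of $\Sch$. Theorem \ref{ExpThm} yields predictions of this kind. Fix $n\ge1$, $t\ge27n$ and $m_0$. Among the fields $K$ of $p$-class rank $n$, consider those whose $p$-tower contains a field of relative degree $m\le m_0$ with a $p$-class group of exponent $>p^{t+2}m^2$. Since $(\Fr(F)^-)^n$ has measure $p^{-n^2}$, their proportion should be at most $p^{n^2+n+2-t}$, however large $m_0$ is.

\medskip
We have not been able to decide whether \eqref{Mink} holds almost surely for \emph{all} open subgroups. The proof of Theorem \ref{OrdThm} depends on the fact that $F$ has few normal subgroups, whereas for $n\ge2$ the number of all subgroups of index $m$ is exponential in $m$. We also do not know whether the powers of the index in Theorem \ref{ExpThm} can be lowered.

\end{document}
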